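\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\one}{\mathbf{1}}

\title{Sharp bounds for prescribing relative sizes of iterated sumsets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fox, Kravitz, and Zhang showed that the differences $|hA|-|hB|$, $1\le h\le H$, can be prescribed arbitrarily, and they asked how large the sets $A,B\subseteq\Z$ must be if every sign pattern is to occur. We show that the optimal cardinality has order $\sqrt{H/\log H}$ and that the optimal diameter has order $H^2/\log H$. For differences prescribed exactly in $[-M,M]$, we determine the optimal cardinality in $\Z$ and the optimal dimension over $\F_p$ up to absolute constants.
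\end{abstract}

\maketitle

\section{Introduction}

\subsection{The main problem}

Let $A$ be a nonempty finite subset of an abelian group, and write
$$hA:=\{a_1+\cdots+a_h: a_1,\ldots,a_h\in A\}$$
for its $h$-fold sumset, with $0A:=\{0\}$. Nathanson~\cite{nathanson} asked how the relative order of $|hA|$ and $|hB|$ can change with $h$. Kravitz~\cite{kravitz} proved that every finite sequence of signs occurs; see also~\cite{PR}. Fox, Kravitz, and Zhang then showed that even the values of the differences are unconstrained. Intervals such as $[a,b]$ consist of integers unless the context indicates otherwise.

\begin{theorem}[\cite{FKZ}]\label{thm:FKZ}
Given $m_1,\ldots,m_H\in\Z$, one can find subsets $A,B$ of $[0,60H^2\sum_h|m_h|]$ with $|A|,|B|\le 2+60H\sum_h|m_h|$ and
\begin{equation}\label{eq:goal}
|hA|-|hB|=m_h\qquad(1\le h\le H).
\end{equation}
\end{theorem}

The same paper solves \eqref{eq:goal} in $\F_p^N$ with $N=H+\lceil 10\log_p(1+H^{H^3}\sum_h|m_h|)\rceil$. Later work treats measurable sets~\cite{measurable} and the possible values of a single $|hA|$ when $|A|$ is fixed (see~\cite{shin} and its references), but we know of no improvement to the bounds of~\cite{FKZ}. Our aim is to find out how small the solutions of \eqref{eq:goal} can be.

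\subsection{More efficient constructions}

We give one construction for each of cardinality, diameter, and dimension. In the next three theorems, $H\ge2$ and $M\ge1$ are integers and $m_1,\ldots,m_H\in[-M,M]$ are arbitrary. All implied constants in this paper are absolute.

\begin{theorem}\label{thm:size}
There are sets $A,B\subseteq\Z$ satisfying \eqref{eq:goal} with
$$|A|,|B|\ll M+\sqrt{\frac{H\log(2M)}{\log H}}.$$
\end{theorem}

\begin{theorem}\label{thm:diam}
There are sets $A,B\subseteq[0,N]$ satisfying \eqref{eq:goal} with $N\ll MH^2/\log H$.
\end{theorem}

\begin{theorem}\label{thm:dim}
For every prime $p$, there are sets $A,B\subseteq\F_p^N$ satisfying \eqref{eq:goal} with $N\ll 1+H/p+\log_pM$.
\end{theorem}

In these terms, the bounds of~\cite{FKZ} are $O(MH^2)$ for the cardinality, $O(MH^3)$ for the diameter, and $O(H+H^3\log_pH+\log_pM)$ for the dimension.

\subsection{Optimality}

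Following~\cite{FKZ}, let $\kappa(H)$ be the least $k$ such that every pattern in $\{-,+\}^H$ is the sequence of signs of $(|hA|-|hB|)_{h\le H}$ for some $A,B\subseteq\Z$ with $|A|,|B|\le k$. Let $\nu(H)$ be the least $N$ for which the same is true with $A,B\subseteq[0,N]$. Fox, Kravitz, and Zhang proved that
$$\sqrt{H/\log H}\ll\kappa(H)\ll H\qquad\text{and}\qquad H+1\le\nu(H)\ll H^3$$
for $H\ge3$, using a theorem of Granville and Walker~\cite{GW} for the lower bound on $\nu(H)$. They posed the growth of these two functions as their main open problem.

Our lower bounds are as follows. The first is a short counting argument in the manner of~\cite{FKZ}. The second requires a structural analysis of high-order sumsets.

\begin{proposition}\label{prop:sharp}
For all $H,M,p$, the bounds in Theorems~\ref{thm:size} and~\ref{thm:dim} are best possible up to absolute constant factors.
\end{proposition}

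\begin{theorem}\label{thm:count}
Suppose that $H\le N\le10^{-9}H^2$. As $A$ ranges over the nonempty subsets of $[0,N]$, the sequence $(|hA|)_{H\le h\le2H}$ takes at most $N^{O(N/H)}$ values.
\end{theorem}

Together with the constructions, these results determine both growth rates.

\begin{corollary}\label{cor:main}
For $H\ge3$,
$$\kappa(H)\asymp\sqrt{\frac H{\log H}}\qquad\text{and}\qquad\nu(H)\asymp\frac{H^2}{\log H}.$$
\end{corollary}

In particular, Theorem~\ref{thm:diam} is sharp for bounded $M$. We do not determine the optimal diameter when $M$ grows with $H$.

We write $x_+:=\max\{x,0\}$, and $\one[\cdot]$ denotes an indicator. For a vector $n$ of nonnegative integers, $|n|$ is the sum of its coordinates.

\section{Main constructions}

In this section we prove Theorems~\ref{thm:size}, \ref{thm:diam}, and~\ref{thm:dim}. All three proofs use an idea from~\cite{FKZ}: if two sets $Z,Z'$ satisfy $jZ=jZ'$ for every $j\ge2$, then exchanging them inside a larger set affects only the sums that have exactly one term from $Z$ or $Z'$. The logarithmic savings in the integers come from handling the prescribed data in blocks of about $\log H$ bits, a device that goes back to Lupanov's work on circuits~\cite{lupanov}.

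\subsection{Integer sets of small cardinality}

We first show that differences of sumset sizes can count the solutions of a linear system, at a cost of $O(1)$ elements per unknown. We then store the numbers $m_h$ in the coefficients of a system with few unknowns.

A \emph{system} is an equation $u_1v_1+\cdots+u_kv_k=c$ in unknowns $u_i\in\Z_{\ge0}$, where $v_1,\ldots,v_k,c\in\Z^d$ and the equation $\sum_iu_iv_i=0$ has only the zero solution in $\Z_{\ge0}^k$. Distinct solutions of a system are therefore incomparable in the coordinatewise order. For a polynomial $F$ with nonnegative integer coefficients, let $\tau(F)$ be the least number of unknowns in a system whose solutions $u$ satisfy $\sum_ut^{|u|}=F(t)$.

Clearly $\tau(t^j)\le1$. We also have
\begin{equation}\label{eq:union}
\tau\bigl(t(F_1+\cdots+F_J)\bigr)\le J+\tau(F_1)+\cdots+\tau(F_J).
\end{equation}
To see this, take systems for the $F_j$ in disjoint sets of unknowns, multiply the right-hand side of the $j$th by a new unknown $s_j$, and add the equation $\sum_js_j=1$.

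\begin{lemma}\label{lem:transfer}
Suppose that $\sum_{h=1}^Hm_ht^{h-1}=m_1+F^+(t)-F^-(t)$, where $F^\pm$ have nonnegative integer coefficients. Then \eqref{eq:goal} has a solution $A,B\subseteq\Z$ with $|A|,|B|\ll1+|m_1|+\tau(F^+)+\tau(F^-)$.
\end{lemma}

\begin{proof}
It suffices to find sets $R,E,E'$ of this size in a free abelian group of finite rank such that
\begin{equation}\label{eq:onelayer}
|E+(h-1)R|-|E'+(h-1)R|=m_h\qquad(1\le h\le H).
\end{equation}
Indeed, put
$$Y:=(E\cup E')\times\{\pm1,\pm2\},\qquad Z:=Y\cup(E\times\{0\}),\qquad Z':=Y\cup(E'\times\{0\}).$$
For $j\ge2$ we have $j\{\pm1,\pm2\}=[-2j,2j]$, so $jZ=jY=jZ'$. Let
$$A:=(R\times\{(0,0)\})\cup(Z\times\{1\}),$$
and define $B$ in the same way from $Z'$. The sets $hA,hB$ differ only at points with last coordinate $1$, and there the difference in size is \eqref{eq:onelayer}. Finally, apply a homomorphism to $\Z$ that is injective on the finite set $\bigcup_{h\le H}(hA\cup hB)$.

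By taking a direct sum, we may assume that the systems for $F^+,F^-$ have the same vectors $v_1,\ldots,v_k\in\Z^d$, where $k=\tau(F^+)+\tau(F^-)$, and have right-hand sides $c^+,c^-$. In $G:=\Z^d\oplus\Z f\oplus\Z g$, set
$$S_i:=\{0,v_i,f\}+\{0,g\},\qquad V:=\{v_1,\ldots,v_k,f,g\},\qquad X_n:=n_1S_1+\cdots+n_kS_k.$$
Let $R:=\bigcup_i(S_i\times\{e_i\})\subseteq G\times\Z^k$, where the $e_i$ are the standard basis vectors. Identifying $G$ with $G\times\{0\}$, we have
$$|E+(h-1)R|=\sum_{|n|=h-1}|E+X_n|\qquad\text{for finite }E\subseteq G.$$

Every nonzero element of $X_n$ lies in $V+X_n$, whereas $0\notin V+X_n$ by the definition of a system. Hence, for every $c\in G$,
$$|(V\cup\{-c,0\})+X_n|-|(V\cup\{-c\})+X_n|=\one[c\notin X_n].$$
For $c\in\Z^d$, we have $c\in X_n$ if and only if $\sum_iu_iv_i=c$ has a solution $u\le n$. We have $c+f\in X_n$ if and only if it has a solution $u\le n$ with $u\ne n$. Since solutions are incomparable,
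$$\one[c+f\notin X_n]-\one[c\notin X_n]=\one\Bigl[\sum_in_iv_i=c\Bigr].$$
Thus two pairs $(E,E')$ of size at most $k+4$ together contribute the coefficient of $t^{h-1}$ in $F^+$ to the left-hand side of \eqref{eq:onelayer}. Interchanging $E,E'$ changes the sign of a contribution, so two more pairs account for $-F^-$.

For the constant term, note that the sets $\{jg:0\le j\le2|m_1|\}$ and $\{2jg:0\le j\le|m_1|\}$ have the same sum with $\{0,g\}$, and hence with every $X_n$ for $n\ne0$. In the appropriate order they contribute $m_1\one[h=1]$. To add the five contributions, place the five pairs at different values of a new coordinate on which $R$ vanishes.
\end{proof}

Put $\mu:=\lceil\log_2(M+1)\rceil$.

\begin{lemma}\label{lem:table}
Let $q,\lambda\in\mathbb N$, and let $F=\sum_ja_jt^j$, where $a_j\in[0,M]$ and $a_j=0$ unless $2^{\lambda+1}q\le j\le T$. Then
$$\tau(F)\ll M+q+\lambda2^\lambda+\frac{T\mu}{q\lambda}.$$
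\end{lemma}

\begin{proof}
Form the binary string whose bit in position $j\mu+i$, for $0\le i<\mu$, is the $i$th binary digit of $a_j$. Pad it with zeros and cut it into words of length $\lambda$. Arrange the words in a table with $q$ columns and $O(1+T\mu/(q\lambda))$ rows, indexed from $0$. Thus the entry $w_{\alpha\beta}\in[0,2^\lambda)$ has as its $\gamma$th digit the bit in position $(\alpha q+\beta)\lambda+\gamma$.

Introduce the following four groups of unknowns, and require each group to have sum $1$:
\begin{itemize}
\item an unknown $x_\alpha$ for each row $\alpha$;
\item an unknown $y_\beta$ for each column $\beta$;
\item an unknown for each pair $(w,\gamma)$ such that $w\in[0,2^\lambda)$ has $\gamma$th digit $1$;
\item $2^i$ unknowns labelled $i$, for each $0\le i<\mu$.
\end{itemize}
A solution selects one unknown from each group, and the selected labels $\alpha,\beta,w,\gamma,i$ are linear forms in the unknowns. For each column $b$, add two unknowns $z_b^\pm$ and the equations
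$$z_b^\pm=2^\lambda(1-y_b)\pm\Bigl(w-\sum_aw_{ab}x_a\Bigr).$$
The right-hand sides are all nonnegative exactly when $w=w_{\alpha\beta}$, and their total is $2^{\lambda+1}(q-1)$. Add one more unknown $u_0$. Let $j$ denote the sum of all the unknowns, so that $j=u_0+4+2^{\lambda+1}(q-1)$, and impose the equation
$$j\mu+i=(\alpha q+\beta)\lambda+\gamma.$$
The homogeneous versions of these equations force all unknowns to vanish, so we have a system.

Given $j$ and $i$, there is at most one choice of $\alpha,\beta,\gamma,w$. If the $i$th digit of $a_j$ is $0$, there is no solution. If it is $1$, then $j\ge2^{\lambda+1}q$ ensures that $u_0\ge0$, and there are $2^i$ solutions. Hence exactly $a_j$ solutions have sum $j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:size}]
By Lemma~\ref{lem:transfer}, it is enough to bound $\tau(tF)$ when $F$ has degree at most $H$ and coefficients in $[0,M]$. For bounded $H$, write $F$ as a sum of $O(M)$ monomials $t^j$ and use \eqref{eq:union}.

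For large $H$, treat the terms of degree at most $3$ in the same way. Split the other terms into the degree ranges $[4,H^{0.4}]$, $(H^{0.4},H^{0.7}]$, and $(H^{0.7},H]$. Apply Lemma~\ref{lem:table} with $\lambda=q=1$ in the first range, with $\lambda=1$ and $q=\lceil H^{0.3}\rceil$ in the second, and with
$$\lambda=\lfloor0.1\log_2H\rfloor,\qquad q=\bigl\lceil\min\{\sqrt{H\mu/\lambda},H^{0.55}\}\bigr\rceil$$
in the third. Then \eqref{eq:union} gives
$$\tau(tF)\ll M+\sqrt{H\mu/\log H}+H^{0.45}\mu.$$
The last term is at most $H^{0.49}+\mu^{13}\ll\sqrt{H/\log H}+M$.
\end{proof}

\subsection{Integer sets of small diameter}

As in~\cite{FKZ}, our sets contain $\{0,1\}$, so the gaps in their sumsets shrink by one at each step. We will arrange for a few gaps to close near each time $h\le H$. These gaps have total length about $H^2$, so we spread them among sums with up to about $\log H$ large terms. Each endpoint of an interval in $A$ or $B$ then controls about $\log H$ gaps. The next lemma keeps the different numbers of large terms in step.

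\begin{lemma}\label{lem:sphere}
Let $n$ be a large multiple of $100$, and put $D:=\{0,1,2,4,\ldots,2^{n-1}\}$ and $Q:=3\cdot4^n$. There are $\ell\in(n/100,n/4]$ and $C\subseteq[0,Q/3)$ such that
$$U:=(C+\ell D)\setminus(C+(\ell-1)D)$$
has at least $Q/20$ elements.
\end{lemma}

\begin{proof}
From $\binom nb\le|bD|\le\binom{n+b}b$ we get $|(n/4)D|\ge4^{n/4}$ and $|(n/100)D|\le(101e)^{n/100}\le2^{n/4}$. So some $\ell$ in the stated range has $s:=|\ell D|\ge2|(\ell-1)D|$. Put each element of $[0,Q/3)$ into $C$ independently with probability $1/s$. A point $\xi\in[n2^n,Q/3)$ lies in $U$ if $\xi-\ell D$ contains exactly one element of $C$ and this element is outside $\xi-(\ell-1)D$. This has probability at least $\frac12(1-1/s)^{s-1}\ge1/(2e)$, so $\mathbb E|U|\ge Q/20$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:diam}]
By Theorem~\ref{thm:FKZ}, we may assume that $H$ is large. Set $m_h:=0$ for $h>H$. Apply Lemma~\ref{lem:sphere} with $n:=100\lfloor(\log_2H)/1000\rfloor$, so that $\ell\asymp\log H$ and $Q\le3H^{1/5}$. Put
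$$w:=\lceil H/\ell\rceil,\qquad W:=(\ell+1)(w-2).$$
For $\xi\in\Z$, let $d(\xi)$ be the least $b\in[0,\ell]$ with $\xi\in C+bD$, or $\ell+1$ if there is none. Then $d=\ell+1$ outside $[0,2Q/3)$. The function
$$\delta(\xi,b):=\min\{d(\eta):\eta\in\xi-bD\}$$
satisfies $\delta(\xi,b)=(\ell-b)_+$ for $\xi\in U$. Note also that $U\subseteq[1,Q)$.

\medskip\noindent\emph{Step 1: The sets $A_0,B_0$.}
Each $h\in[1,\ell w]$ can be written uniquely as $jw-t$ with $1\le j\le\ell$ and $0\le t<w$. For fixed $t$, the vector $(m_{jw-t})_j$ is a signed sum of $2M$ indicator vectors. We obtain a list of $2Mw$ triples $(t,\epsilon,P)$, with $\epsilon=\pm1$ and $P\subseteq[1,\ell]$, such that
\begin{equation}\label{eq:triples}
m_h=\sum_{(t,\epsilon,P)}\epsilon\sum_{j\in P}\one[h=jw-t]\qquad(h\ge1).
\end{equation}
Divide the list into $J\le2Mw/|U|+2^\ell$ \emph{batches}, each consisting of at most $|U|$ triples with a common $P$. Let $K:=(2J+1)Q$, so that $K\asymp Mw$. Cut $[0,K)$ into blocks of length $Q$. Leave the initial block $[0,Q)$ unused, and give each batch two of the others, called its \emph{first} and \emph{second} blocks. The \emph{position} of $i\in[0,K)$ is its residue $\xi\in[0,Q)$ modulo $Q$.

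For $i$ in position $\xi$, let $\alpha_i=\beta_i=\ell+2+d(\xi)$, with the following exception. If $i$ belongs to a batch whose set $P$ contains $d(\xi)$, increase $\beta_i$ by $1$ when $i$ is in the first block, and increase $\alpha_i$ by $1$ when $i$ is in the second. In all cases $\alpha_i,\beta_i\in[\ell+2,2\ell+3]$.

Within each batch, assign distinct positions $\xi\in U$ to the triples. If $\xi$ is assigned to $(t,\epsilon,P)$ and $i,i'$ have position $\xi$ in the first and second blocks, set
$$(\rho_{i-1},\rho_{i'-1}):=\begin{cases}(w+t,w+t+1)&\text{if }\epsilon=1,\\(w+t+1,w+t)&\text{if }\epsilon=-1.\end{cases}$$
Set all other $\rho_i$ equal to $w$, so that $\rho_i\in[w,2w]$ for every $i$.

Let $A_0$ be the union of the following \emph{pieces}:
\begin{itemize}
\item the set $\{0,1\}$;
\item the \emph{low} pieces, namely the interval $KW+[0,w]$ and the single points $(K+e)W$ for $e\in D\setminus\{0\}$;
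\item the \emph{high} pieces $(4K+i)W+[\alpha_i,\rho_i]$ for $0\le i<K$.
\end{itemize}
Define $B_0$ in the same way with $\beta_i$ in place of $\alpha_i$. Both sets have maximum
$$N=(5K-1)W+w\ll MH^2/\log H.$$
Each piece has been written in the form $yW+[a,r]$, and we call $y$ its \emph{row}.

\medskip\noindent\emph{Step 2: Locating the gaps for $h>\ell^3$.}
The set $N-A_0$ contains $[0,w/2]$ and $\{0,W,\ldots,(K-1)W\}$, so $4\ell(N-A_0)\supseteq[0,N]$. It also contains $N$. Hence, with $Y:=20\ell K$, we have $hA_0\supseteq[YW,hN]$. The same holds for $B_0$.

A sum of $h$ pieces with total row $y\le Y$ involves at most $20\ell$ pieces other than $\{0,1\}$. It is therefore an interval $yW+[a,r]$ with
$$a\le20\ell(2\ell+3)\le h-20\ell\le r.$$
So for each total row $y\le Y$ that occurs, the union of these sums is a single interval
\begin{equation}\label{eq:row}
yW+[\Lambda_A(y),h+R(y)].
\end{equation}
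Here $\Lambda_A(y)$ is the minimum of $\sum a$, and $R(y)$ is the maximum of $\sum(r-1)$, over multisets of low and high pieces with total row $y$. For $B_0$ we get a function $\Lambda_B$ and the same function $R$.

Every row $y=(4+b)K+i$ with $b\ge0$ and $0\le i<K$ occurs, since we may use the $i$th high piece and $b$ copies of the low interval. This choice shows that
\begin{equation}\label{eq:standard}
\Lambda_A(y),\Lambda_B(y)\le2\ell+3,\qquad R(y)\ge\rho_i-1+b(w-1)\ge(b+1)(w-1).
\end{equation}
For the occurring rows $y<4K$ we have $\Lambda_A(y)=\Lambda_B(y)=0$ and $R(y)\ge-3$. A piece in row $y$ has $r-1\le(w-1)y/K$, so in all cases
$$0\le(w-1)y/K-R(y)\le4w<W.$$
Thus both endpoints of \eqref{eq:row} increase with $y$. It follows that $[0,hN]\setminus hA_0$ consists exactly of the gaps between consecutive intervals \eqref{eq:row}, and similarly for $B_0$. The gap below row $y$ contributes to $|hA_0|-|hB_0|$ only if $\Lambda_A(y)\ne\Lambda_B(y)$.

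\medskip\noindent\emph{Step 3: Measuring the gaps.}
Let $y=(4+b)K+i\le Y$ with $b\ge0$ and $0\le i<K$. The low pieces in a multiset of total row $y$ contribute a multiple of $K$ plus an integer in $[0,20\ell2^n]\subseteq[0,Q/3)$. By \eqref{eq:standard}, a multiset attaining $\Lambda_A(y)$ or $\Lambda_B(y)$ has at most one high piece.

If $i<Q$, the index of such a high piece lies in the initial block or in the last third of the last block. The $\alpha$'s and $\beta$'s agree there, so $\Lambda_A(y)=\Lambda_B(y)$.

If $i\ge Q-1$, every multiset of total row $y$ contains a high piece. If it contains exactly one, then it has $b$ low pieces, and the possible indices of the high piece are the elements of $i-bD$. Therefore
\begin{equation}\label{eq:ends}
\Lambda_A(y)=\min_{j\in i-bD}\alpha_j,\qquad\Lambda_B(y)=\min_{j\in i-bD}\beta_j,\qquad R(y)=\rho_i-1+b(w-1).
\end{equation}
For the last formula we compare the other multisets with \eqref{eq:standard}. A multiset with one high piece and at least one single point has
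$$\sum(r-1)\le(2w-1)+(b-1)(w-1)-1=(b+1)(w-1),$$
and a multiset with $u\ge2$ high pieces has
$$\sum(r-1)\le u(2w-1)+(b+4-4u)(w-1)\le b(w-1)+2.$$

Now let $i,i'$ have position $\xi$ in the first and second blocks of a batch with set $P$, and write $\delta=\delta(\xi,b)$. Any element $j$ of $i-bD$ in the preceding block has $\alpha_j=\beta_j=2\ell+3$. Since $x\mapsto x+\one[x\in P]$ is nondecreasing on $\Z$, \eqref{eq:ends} gives
$$\Lambda_A(y)=\ell+2+\delta,\qquad\Lambda_B(y)=\ell+2+\delta+\one[\delta\in P].$$
For $i'$ the roles of $A$ and $B$ are reversed. The gap in $hA_0$ below row $y$ has size $(W+\Lambda_A(y)-R(y-1)-h-1)_+$. So, with
$$g_i:=W+\ell+2+\delta-\rho_{i-1}-b(w-1),$$
the rows $(4+b)K+i$ and $(4+b)K+i'$ together contribute
$$\one[\delta\in P]\bigl(\one[h\le g_i]-\one[h\le g_{i'}]\bigr)$$
to $|hA_0|-|hB_0|$.

If $\xi$ is not assigned to a triple, then $g_i=g_{i'}$ and this vanishes. If $\xi$ is assigned to $(t,\epsilon,P)$, then $\delta=(\ell-b)_+$, so it vanishes unless $j:=\ell-b\in P$. In that case $\{g_i,g_{i'}\}=\{jw-t,jw-t-1\}$, and the contribution is $\epsilon\one[h=jw-t]$. Summing and using \eqref{eq:triples}, we obtain
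$$|hA_0|-|hB_0|=m_h\qquad(h>\ell^3).$$

\medskip\noindent\emph{Step 4: Correcting the small values of $h$.}
Here we use the hole construction of~\cite{FKZ}. Let $\theta_h:=m_h-(|hA_0|-|hB_0|)$, which vanishes for $h>\ell^3$. Corresponding pieces of $A_0,B_0$ have the same right endpoint. So every element of the symmetric difference of $hA_0$ and $hB_0$ has the form $yW+u$ with $0\le y<5hK$ and $0\le u<h(2\ell+3)$. Hence $|\theta_h|\ll\ell^7K$. The numbers $\gamma_r:=\theta_r-2\theta_{r+1}+\theta_{r+2}$ vanish for $r>\ell^3$ and satisfy
$$\theta_h=\sum_{r\ge1}\gamma_r(r-h+1)_+,\qquad\sum_{r\ge1}|\gamma_r|\ll\ell^{10}K.$$
For each $r$, delete $|\gamma_r|$ \emph{holes}, each consisting of $r$ consecutive integers, from $B_0$ if $\gamma_r>0$ and from $A_0$ if $\gamma_r<0$. Choose the holes disjoint and nonadjacent inside the intervals $(4K+i)W+[w/4,3w/4]$ with $Q\le i\le K/2$. There is room for $\gg Kw/\ell^3$ holes, which is enough. Call the resulting sets $A,B$.

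Put $Z_0:=A_0\setminus\{0,1\}$ and $Z:=A\setminus\{0,1\}$. We claim that $2Z=2Z_0$. Let $I_1,I_2$ be pieces of $Z_0$ that are not single points. Each retains its first and last $\ell^3+1$ elements, and the holes have length at most $\ell^3$. So $2Z$ contains
$$(I_1+\min I_2)\cup(\max I_1+I_2)=I_1+I_2.$$
The sum of a deleted point $(4K+i)W+u$ and a single point $(K+e)W$ is also the sum of an element of the low interval and the left endpoint of the high piece with index $i+e$. This proves the claim. It follows that $Z+Z_0=2Z_0$, and then by induction that $jZ=jZ_0$ for all $j\ge2$.

Consequently $hA_0\setminus hA$ is contained in $(Z_0+[0,h-1])\setminus(Z+[0,h-1])$. This set consists of the last $(r-h+1)_+$ points of each hole of length $r$, and it is empty for $h>\ell^3$. For $h\le\ell^3$, none of these points lies in $hA$. Indeed, a sum of $h$ pieces with total row $y<5K$ lies in $[yW,(y+1)W)$, and the total row $4K+i$ with $Q\le i<K$ arises only from the $i$th high piece and copies of $\{0,1\}$.

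Thus a hole of length $r$ reduces $|hA_0|$ by exactly $(r-h+1)_+$, and the same is true for $B_0$. We conclude that $|hA|-|hB|=|hA_0|-|hB_0|+\theta_h=m_h$ for every $h$.
\end{proof}

\subsection{Positive characteristic}

We use the decomposition into fibers from~\cite{FKZ}. The saving comes from choosing the holes to be products of triangles, for which the resulting linear system has an inverse with small coefficients.

\begin{proof}[Proof of Theorem~\ref{thm:dim}]
Let $\Delta:=\{(0,0),(1,0),(0,1)\}\subseteq\F_p^2$, and let $0\le c,n\le p-1$. We claim that $z+n\Delta\subseteq c\Delta$ if and only if $n\le c$ and $z\in(c-n)\Delta$. One direction is clear. For the other, write $z=(x,y)$ with $x,y\ge0$ and $x+y\le c$, and suppose that $u:=c+1-x-y\le n$. Since $u<p$, one of $(x+u,y)$ and $(x,y+u)$ has both coordinates less than $p$. Its coordinates sum to $c+1$, so it lies outside $c\Delta$, a contradiction.

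The number of such $z$ is therefore the coefficient of $t^n$ in
$$\phi_c(t):=\sum_{n=0}^c\binom{c-n+2}2t^n.$$
With $\phi_c:=0$ for $c<0$, we have $t^c=\phi_c-3\phi_{c-1}+3\phi_{c-2}-\phi_{c-3}$. Let $k:=\lceil H/(p-1)\rceil$. Writing each $h-1$ as a sum of $k$ integers in $[0,p-1]$, we find integers $\gamma_c$ with
$$\sum_{h=1}^Hm_ht^{h-1}=\sum_{c\in[0,p-1]^k}\gamma_c\prod_{i=1}^k\phi_{c_i}(t),\qquad\sum_c|\gamma_c|\le8^kHM.$$

Let $s$ be least with $p^s>2\cdot8^kHM$, and put $W:=(\F_p^2)^k\times\F_p^s$. Let $S_i\subseteq W$ be the copy of $\Delta$ in the $i$th factor, and write $X_n:=\sum_{i=1}^kn_iS_i$. For each $c$, put $|\gamma_c|$ translates of $-X_c$ into a set $B'$ if $\gamma_c>0$ and into a set $A'$ if $\gamma_c<0$. Use a different coset of $(\F_p^2)^k$ for each translate. Then $|A'|,|B'|<|W|/2$, so $2(W\setminus A')=2(W\setminus B')=W$. With $e_0,\ldots,e_k$ the standard basis of $\F_p^{k+1}$, define
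$$A:=(\{e_0\}\times(W\setminus A'))\cup\bigcup_{i=1}^k(\{e_i\}\times S_i),$$
and define $B$ in the same way from $B'$.

Consider the fibers of $hA$ and $hB$ over $\sum_{i=0}^kn_ie_i$, where $n_i\ge0$ and $\sum_{i=0}^kn_i=h$. If some $n_i\ge p$, we may transfer $p$ from $n_i$ to $n_0$, and both fibers are $W$. Otherwise the $n_i$ are determined by the point $\sum_in_ie_i$, and the fibers agree unless $n_0=1$. In that case they are $(W\setminus A')+X_n$ and $(W\setminus B')+X_n$. A point $z$ is missing from the former exactly when $z-X_n\subseteq A'$, and likewise for the latter. Hence
$$\sum_{h\ge1}(|hA|-|hB|)t^{h-1}=\sum_c\gamma_c\prod_{i=1}^k\phi_{c_i}(t),$$
which gives \eqref{eq:goal}. The dimension is $3k+1+s\ll1+H/p+\log_pM$, because $\log_pH\ll1+H/p$.
\end{proof}

\section{The impossibility of using smaller sets}

In this section we prove Proposition~\ref{prop:sharp}, Theorem~\ref{thm:count}, and Corollary~\ref{cor:main}.

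\subsection{Cardinality and dimension}

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
We recall the count from~\cite[Lemma 3.1]{FKZ}. If $A=\{a_1,\ldots,a_k\}\subseteq\Z$, with repetitions allowed, then $(|hA|)_{h\le H}$ is determined by the set of $x\in[-H,H]^k$ with $\sum_ix_ia_i=0$. This set is determined by its rational span, and hence by $k$ of its elements. So sets $A,B$ of size at most $k$ produce at most $(2H+1)^{2k^2}$ sequences $(|hA|-|hB|)_{h\le H}$. To obtain all of $[-M,M]^H$ we need $k\gg\sqrt{H\log(2M)/\log H}$. Taking $m_1=M$ shows that we also need $k\ge M$.

In $\F_p^N$, taking $m_1=M$ forces $N\ge\max\{1,\log_pM\}$. If $0\in A$, then $hA$ is the span of $A$ for all $h\ge(p-1)N$. By translation invariance, taking $m_{H-1}\ne m_H$ therefore forces $(p-1)N\ge H$.
\end{proof}

\subsection{Diameter}

The plan is to show that only $O(N/H)$ elements of a set $A\subseteq[0,N]$ influence the way $|hA|$ varies for $H\le h\le2H$. We use the following standard consequence of Kneser's theorem.

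\begin{lemma}\label{lem:kneser}
If $X$ contains $0$ and generates a finite abelian group $G$, then $jX=G$ for all $j\ge2|G|/|X|$.
\end{lemma}

\begin{proof}
Let $K$ be the stabilizer of $jX$. Kneser's theorem gives $|jX|\ge j|X+K|-(j-1)|K|$. If $K\ne G$, then $|X+K|\ge2|K|$, so $|jX|>j|X|/2\ge|G|$, which is impossible.
\end{proof}

Fix $H\ge10^9$ and put $s:=\lfloor H/40\rfloor$. In the next two lemmas, $1\le N\le10^{-9}H^2$, so that $N\le10^{-5}s^2$. Given $X\subseteq[0,N]$ with $0,N\in X$, call an element $q\in X$ \emph{rigid in $X$} if $0<q\le N/2$ and $sq\notin(s-1)X$. If $q$ is rigid, then
\begin{equation}\label{eq:rigid}
\text{no multiple $tq$ with $1\le t\le s$ is a sum of fewer than $t$ elements of $X$.}
\end{equation}
In particular $N>s$, since $Nq$ is a sum of $q$ copies of $N$.

The main lemma says that the presence of a rigid element makes most elements of $X$ replaceable in long sums.

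\begin{lemma}\label{lem:rigid}
Let $q$ be rigid in $X$, and put $S:=X\cap[0,q]$. Then all but $O(N/s)$ elements $a\in X$ satisfy
$$a\notin S\qquad\text{and}\qquad a+4sv\in(4s+1)(X\setminus\{a\})\quad\text{for every }v\in S.$$
\end{lemma}

\begin{proof}
Put $\rho:=s/100$, so that $N\le\rho^2/10$. Give $a\in X$ the \emph{weight} $\omega(a):=\max\{1,a/q\}\le N/q$. Call a residue modulo $q$ \emph{cheap} if it is represented by a sum of elements of $X$ with total weight at most $s/10$. We first show that
\begin{equation}\label{eq:cheap}
\text{a subgroup $K\le\Z/q\Z$ consisting of cheap residues has $|K|<10N/s$.}
\end{equation}
Otherwise $N/|K|\le s/10$, so some multiple $t$ of $q/|K|$ has $0.4s\le tN/q\le0.5s$. The residue of $-tN$ lies in $K$. Adding a cheap representation of it to $t$ copies of $N$ gives a multiple $t'q$ with $0.4s\le t'\le0.6s$. The number of terms is at most $t+s/10\le0.35s$, contrary to \eqref{eq:rigid}.

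We will also use the fact that each element of a finite abelian group of order $n$ is a sum of fewer than $n$ terms from any generating set.

\medskip\noindent\emph{Case 1: Every element of $S$ has order at most $\rho$ modulo $q$.}
Adjoin the elements of $S$ one at a time. If those adjoined so far generate a subgroup of $\Z/q\Z$ of order less than $10N/s$, then every element of the next subgroup is a sum of at most $10N/s+\rho\le s/10$ elements of $S$. By \eqref{eq:cheap} and induction, $S$ generates a subgroup of order $n<10N/s$. Thus $S$ consists of multiples of $q/n$, and $|S|\le n+1$.

Suppose that $X\setminus S$ meets $r$ residue classes modulo $q$. Apply Lemma~\ref{lem:kneser} to these classes together with $0$ in order to represent $-N$, and then add $N$. We obtain a sum of $j$ elements of $X\setminus S$, with $1\le j\le2q/r+2\le4q/r$, that equals a multiple $tq$. Here $j<t\le4N/r$, so \eqref{eq:rigid} gives $r<4N/s$. We can therefore cover $X\setminus S$ by at most $r(N/(qs)+1)\le5N/s$ progressions with difference $q$ and length $s$. Discard $S$, and discard the least and greatest elements of $X\setminus S$ in each progression.

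For each remaining $a$ there are $j,j'\in[1,s]$ with $a-jq,a+j'q\in X$. Let $v\in S$. Any $n$ copies of $v$ can be exchanged for $n$ terms from $\{0,q\}$ with the same sum. Since $n\le s$, we can write $4sv$ as a sum of $4s$ elements of $S$ that includes $s$ copies of $0$ or $s$ copies of $q$. One of the identities
$$a+j\cdot0=(a-jq)+j\cdot q,\qquad a+j'\cdot q=(a+j'q)+j'\cdot0$$
now removes $a$ without changing the number of terms.

\medskip\noindent\emph{Case 2: Some $p\in S$ has order greater than $\rho$ modulo $q$.}
In particular $q>\rho$. We will lift $X$ to a thin region of a planar lattice. More precisely, we construct points $\tilde a=(\xi(a),a)\in\mathbb Q\times\Z$, with $\tilde0=(0,0)$, $\tilde p=(1,p)$, and $\tilde q=(0,q)$, such that
\begin{equation}\label{eq:thin}
|\xi(b)|\le\Delta\,\omega(b)/\rho
\end{equation}
for every $b$, where $\Delta$ is the covolume of the lattice $\Gamma$ generated by the lifts.

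The three initial lifts generate a lattice $\Gamma_0$ of covolume $q$, and they satisfy \eqref{eq:thin}. Suppose that \eqref{eq:thin} holds for the elements lifted so far, and let $a$ be a new element. Taking $b=p$ shows that $n:=[\Gamma:\Gamma_0]=q/\Delta\le q/\rho$. By the Pigeonhole Principle, there are integers $z,x$, not both zero, with
$$za\equiv xp\pmod q,\qquad0\le z\le q/\rho,\qquad|x|\le\rho.$$
The order of $p$ forces $z\ne0$. Set $\xi(a):=x/z$, so that $z\tilde a\in\Gamma_0$, and let $\Gamma':=\Gamma+\Z\tilde a$ have covolume $\Delta'$.

Every coset of $\Gamma_0$ in $\Gamma'$ contains a sum $\sigma$ of fewer than $n$ old lifts and fewer than $z$ copies of $\tilde a$. Such a sum has total weight at most $(n+z)N/q\le2N/\rho\le\rho$. Its first coordinate has absolute value at most $n\Delta N/(q\rho)+|x|\le2\rho$. Moreover, every lift, including $\tilde a$, has $|\xi(b)|\le\rho$.

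Suppose that some lift has $|\xi(b)|>\Delta'\omega(b)/\rho$. The second coordinates of $\Gamma'$ form a group $g\Z$ with $g\in\mathbb N$, so $\Gamma'$ contains $(\Delta'/g,0)$ and hence $(\Delta',0)$. The numbers $t\xi(b)+u\Delta'$, with $t,u\in\Z$ and $0\le t\le\Delta'/|\xi(b)|$, meet every closed real interval of length $\rho$. Given $\gamma\in\Gamma'$, we can therefore choose such $t,u$ so that $\gamma-t\tilde b-u(\Delta',0)$ has first coordinate between $2\rho$ and $3\rho$. Then
$$\gamma=t\tilde b+u(\Delta',0)+\sigma+x'\tilde p+y'\tilde q$$
with $\sigma$ as above, $x',y'\in\Z$, and $0\le x'\le5\rho$. Modulo $q$, the second coordinate of $\gamma$ is thus represented with total weight at most $t\omega(b)+\rho+5\rho\le7\rho$, so it is cheap. These second coordinates form a subgroup of $\Z/q\Z$ containing $p$, whose order exceeds $\rho\ge10N/s$. This contradicts \eqref{eq:cheap} and completes the construction of the lifts.

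Rescale the first coordinate so that the final lattice $\Gamma$ has covolume $1$. By \eqref{eq:thin}, the lifts of $S$ and of $X$ lie in the real rectangles
$$[-1/\rho,1/\rho]\times[0,q]\qquad\text{and}\qquad[-N/(q\rho),N/(q\rho)]\times[0,N],$$
respectively. The convex hull $\Pi$ of the lifts of $S$ is a nondegenerate lattice polygon of area at most $2q/\rho$. Pick's theorem gives $|S|\le4q/\rho+2\ll N/s$.

Orient the boundary of $\Pi$, and let $e=(e_1,e_2)$ be one of its edge vectors. For $a\in X$,
$$|\det(e,\tilde a)|\le D_e:=N|e_1|+\frac{N|e_2|}{q\rho},$$
and convexity gives $\sum_eD_e\le6N/\rho$. If $e$ is $m$ times a primitive vector, then $\det(e,\cdot)$ takes values in $m\Z$ on $\Gamma$, and each value corresponds to $m$ cosets of $\Z e$. Some $v\in\{p,q\}$ has $\det(e,\tilde v)\ne0$, so $m\le D_e$. Hence the lifts of $X$ meet at most $3D_e$ cosets of $\Z e$. Furthermore, if $\tilde a-\tilde a'=je$, then for the same $v$ we have
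$$|j|\le|\det(\tilde a-\tilde a',\tilde v)|\le4N/\rho\le s.$$
Discard $S$. For every edge vector $e$ and every coset of $\Z e$ containing a lift, also discard the element whose lift comes first in the direction $e$. In total we discard $O(N/s)$ elements.

Let $a$ be a remaining element, and let $v\in S$. The point $\tilde v$ lies in a nondegenerate triangle spanned by three vertices of $\Pi$. If $m$ is twice the area of this triangle, then $m\le4q/\rho\le s$ and $m\tilde v$ is a sum of $m$ of its vertices, with repetition. So $4sv$ is a sum of $4s$ elements of $S$ that includes $s$ copies of some $v_1$ for which $\tilde v_1$ is a vertex of $\Pi$. Let $e=\tilde v_2-\tilde v_1$ be the edge leaving that vertex. Since $a$ was not discarded, $\tilde a=\tilde a'+je$ for some $a'\in X$ and $j\in[1,s]$. The identity $a+jv_1=a'+jv_2$ removes $a$, as required.
\end{proof}

The next lemma passes to a small subset. Its first step is an exchange argument of the kind used to find sparse solutions of integer programs; compare~\cite{ES}.

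\begin{lemma}\label{lem:compress}
Let $A\subseteq[0,N]$ contain $0$ and $N$, and put $L:=\lfloor H/20\rfloor N$. Then either $hA\cap[0,L]$ is the same for all $h\in[H,2H]$, or there is $X\subseteq A$ with $|X|\ll N/H$ such that
\begin{equation}\label{eq:same}
hX\cap[0,L]=hA\cap[0,L]\qquad(H\le h\le2H).
\end{equation}
\end{lemma}

\begin{proof}
Consider the representations of a number $x\le L$ as a sum of $h\in[H,2H]$ elements of a subset of $[0,N]$. Call a representation \emph{extremal} if it is obtained by going through the elements in some order and successively minimizing or maximizing their multiplicities. We claim that an extremal representation uses some element at least $H/10\ge4s$ times. We call such an element \emph{popular}; it is at most $10L/H\le N/2$.

Let $n=(n_b)$ be the vector of multiplicities. If two distinct submultisets $u,u'\le n$ had the same size and sum, then $n\pm(u-u')$ would both be representations, contrary to extremality. Hence
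$$\prod_b(n_b+1)\le(2H+1)(L+1)<(H/10)^5.$$
If every $n_b$ were less than $H/10$, we could greedily form five disjoint groups of elements, each of total multiplicity at least $H/10$. The product would then be at least $(H/10)^5$. This proves the claim.

Suppose that $A$ has no rigid element. For $H<h\le2H$ and $x\in hA\cap[0,L]$, take an extremal representation that first maximizes the number of zeros. A nonzero popular element $v$ would be rigid, since otherwise we could replace $s$ copies of $v$ by $s-1$ elements of $A$ and a zero. So $0$ is popular and $x\in(h-1)A$. This gives the first alternative.

Now let $q$ be rigid in $A$. Choose a minimal $X\subseteq A$ that contains $0,q,N$ and satisfies \eqref{eq:same}. Then $q$ is rigid in $X$. For each $a\in X^*:=X\setminus\{0,q,N\}$, minimality provides $h\in[H,2H]$ and $x\le L$ with $x\in hX\setminus h(X\setminus\{a\})$. Take an extremal representation of $x$ that first minimizes the multiplicity of $a$ and then maximizes that of $0$. Let $v(a)$ be a popular element of it. Extremality gives two properties.
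\begin{enumerate}
\item[(i)] If $v(a)\ne0$, then $v(a)$ is rigid in $X_a:=(X\setminus\{a\})\cup\{v(a)\}$. Otherwise the replacement above would reduce the multiplicity of $a$ when $v(a)=a$, and would preserve it while increasing that of $0$ when $v(a)\ne a$.
\item[(ii)] If $v(a)\ne a$, then $a+4sv(a)\notin(4s+1)(X\setminus\{a\})$.
\end{enumerate}

If $v$ vanishes on $X^*$, then (ii) and Lemma~\ref{lem:rigid}, applied to $X$ and $q$, show that $|X^*|\ll N/s$. Otherwise, consider any $b\in X^*$ with $v(b)\ne0$. By (i), Lemma~\ref{lem:rigid} applies to $X_b$ and $v(b)$. Every $a\in X^*\setminus\{b\}$ with $v(a)\le v(b)$ and $v(a)\ne b$ is an exception in that lemma, either because $a=v(a)\le v(b)$ or because of (ii). Thus
$$|\{a\in X^*:v(a)\le v(b),\ v(a)\ne b\}|\ll N/s.$$
Apply this first to an element $b$ that maximizes $v$. This counts every $a$ except those with $v(a)=b$. If some $b'\ne b$ has $v(b')=b$, then applying the same bound to $b'$ counts those as well. Hence $|X|\ll N/s$.
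\end{proof}

It remains to combine the two ends of $hA$. The fact that the middle of a high-order sumset is an interval is classical~\cite{nathanson72,lev}, and Lemma~\ref{lem:kneser} gives the form that we need.

\begin{proof}[Proof of Theorem~\ref{thm:count}]
The hypothesis implies that $H\ge10^9$. There are $N^{O(N/H)}$ sets $A\subseteq[0,N]$ with $|A|\le1+100N/H$, so we consider only larger sets. After a translation and a dilation, we may assume that $\min A=0$, $\gcd A=1$, and $\max A=N'\le N$.

Let $j:=\lfloor H/20\rfloor$ and $L:=jN'$. Since $j\ge2N'/(|A|-1)$, Lemma~\ref{lem:kneser} shows that $jA$ meets every residue class modulo $N'$. Adding copies of $0$ and $N'$ gives $hA\supseteq[L,hN'-L]$ for $h\ge H$. Therefore
$$|hA|=(hN'-2L-1)+|hA\cap[0,L]|+|h(N'-A)\cap[0,L]|.$$
Apply Lemma~\ref{lem:compress} to $A$ and to $N'-A$, with $N'$ in place of $N$. As a function of $h\in[H,2H]$, each of the last two terms is either a constant at most $L+1\le N^2$, or is determined by $N'$ and a subset of $[0,N]$ of size $O(N/H)$. This leaves $N^{O(N/H)}$ possibilities.
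\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
The upper bounds are Theorems~\ref{thm:size} and~\ref{thm:diam} with $M=1$. The lower bound on $\kappa(H)$ is from~\cite{FKZ}; it follows from $2^H\le(2H+1)^{2\kappa(H)^2}$.

For the lower bound on $\nu$, let $H$ be large and put $N:=\max\{\nu(2H),H\}$. If $N\le10^{-9}H^2$, then Theorem~\ref{thm:count} shows that pairs of subsets of $[0,N]$ produce at most $N^{O(N/H)}$ sign patterns on $[H,2H]$. All $2^{H+1}$ patterns occur, so $(N/H)\log H\gg H$. Thus $N\gg H^2/\log H$ in every case, and in particular $N=\nu(2H)$. Since $\nu$ is nondecreasing, the result follows.
\end{proof}

\section{Further questions}

The main remaining problem is the dependence of the diameter on $M$. For $M\le H$, Theorems~\ref{thm:diam} and~\ref{thm:count} place the optimal diameter between constant multiples of $H^2\log(2M)/\log H$ and $MH^2/\log H$. Is the first of these the right order when $M$ is at most a small power of $H$?

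The two optima in Corollary~\ref{cor:main} cannot be attained by the same sets. Indeed, if subsets of $[0,N]$ with at most $k$ elements realize every sign pattern, then counting the sets gives $k\log N\gg H$. It would be interesting to describe the pairs $(k,N)$ that are possible. For example, can one have $k\ll H/\log H$ and $N\ll H^2/\log H$ simultaneously?

Finally, our lower bounds come from counting and do not identify any difficult sign pattern. What diameter is needed for the alternating pattern?

\end{document}
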